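# A short proof of the Barbieri-Viale–Kahn theorems on the derived category of 1-motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbieri-Viale and Kahn embedded the derived category of Deligne 1-motives into Voevodsky's étale motives, after inverting the exponential characteristic. They also constructed an integral functor LAlb that is rationally left adjoint to this embedding. We give short proofs of both results. The main observation is that every Ext class of positive degree between the relevant group schemes vanishes on the generalized Jacobian of an étale cover of an affine curve. Hence no Ext group between 1-motives has to be computed.

## 1. Introduction

### 1.1. The theorems

Let $k$ be any perfect field, of exponential characteristic $p$, and let $\Lambda$ be $\mathbb Z[1/p]$ or $\mathbb Q$. Let $\mathcal A$ be the category of étale sheaves of $\Lambda$-modules with transfers on smooth $k$-schemes. Let $\mathrm{DM}_{\text{ét}}=\mathrm{DM}^{\rm eff}_{-,\text{ét}}(k,\Lambda)$ be the $\mathbb A^1$-localisation of $D^-(\mathcal A)$. For $\Lambda=\mathbb Z[1/p]$ this is Voevodsky's integral category, in which $p$ is already invertible [V, 3.3.3].

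A *1-motive* is a homomorphism $[L\to G]$ from a lattice to a semi-abelian variety, placed in degrees $0$ and $1$. Let $\mathcal M$ be the category of 1-motives with Hom groups tensored with $\Lambda$. A bounded complex $N$ in $\mathcal M$ has a total complex $\operatorname{Tot}N$ in $\mathcal A$. As in [BK07, §§1.4–1.5], $D^b(\mathcal M)$ is the quotient of $K^b(\mathcal M)$ by the complexes with acyclic total complex. Section 6.2 compares this with the definition by short exact sequences.

**Theorem A.** *The functor $\operatorname{Tot}:D^b(\mathcal M)\to \mathrm{DM}_{\text{ét}}$ is fully faithful. Its essential image is the thick subcategory generated by the motives of smooth curves.*

Let $\mathrm{DM}^{\rm eff}_{\rm gm}$ be the integral Nisnevich category of effective geometric motives. Write $\alpha$ for the change of topology.

**Theorem B.**

1. *Let $\Lambda=\mathbb Z[1/p]$. There are a triangulated functor $\operatorname{LAlb}:\mathrm{DM}^{\rm eff}_{\rm gm}\to D^b(\mathcal M)$ and a natural map $a_M:\alpha M\to\operatorname{Tot}\operatorname{LAlb}M$ such that*
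$$a_M^*:\operatorname{Hom}(\operatorname{LAlb}M,N)\longrightarrow\operatorname{Hom}(\alpha M,\operatorname{Tot}N)$$
*is bijective after tensoring with $\mathbb Q$, for all $M$ and $N$. The map $a_M$ is an isomorphism on the thick subcategory generated by smooth curves.*
2. *Let $\Lambda=\mathbb Q$. Then $\operatorname{Tot}$, viewed as a functor to the idempotent completion of $\mathrm{DM}^{\rm eff}_{\rm gm}\otimes\mathbb Q$, has a left adjoint.*

The preprint [BK07, Theorem 5.2.1] asserts that $a_M^*$ is bijective without tensoring with $\mathbb Q$. That assertion is false, and the published version states it only rationally [BK16, §0.4]. Section 6.1 shows that no choice of functor LAlb makes it true.

### 1.2. Previous proofs

For $\Lambda=\mathbb Q$, Theorem A was announced by Voevodsky [V, §3.4] and proved by Orgogozo [O]. Orgogozo shows that 1-motives up to isogeny have cohomological dimension at most one, and compares Ext groups case by case.

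The integral Theorem A and Theorem B are due to Barbieri-Viale and Kahn [BK07, BK16]. Their proof of full faithfulness glues Orgogozo's theorem to a statement about torsion objects. That statement uses rigidity and the abelian category of 1-motives with torsion. Their construction of LAlb uses Poincaré duality for curves and a theory of 1-motivic sheaves. In [BK07], closure of these sheaves under extensions is proved with Breen's spectral sequences.

Ayoub and Barbieri-Viale [ABV] gave a second construction of LAlb, as a derived functor, and a rational embedding theorem for non-constructible objects. They also use a structure theory of 1-motivic sheaves and a comparison of Ext groups. Later work, such as [L] and [R], builds on these results.

### 1.3. What is new

The contribution is the proof, which differs from the earlier ones in three ways.

- Full faithfulness follows from one effacement lemma (Lemma 2), for both coefficient rings at once. We do not use Orgogozo's theorem, any bound on cohomological dimension, rigidity, or 1-motives with torsion.
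- The Picard complex of an open variety is handled by a formal argument (Lemma 5(a)). We need neither the structure theory of 1-motivic sheaves nor Breen's spectral sequences.
- Biduality is proved by reduction modulo $n$ (Proposition 7). We need neither Poincaré duality nor the cancellation theorem.

Several ideas are borrowed. Effaceability is a classical criterion for full faithfulness; compare [BBD, 3.1.16]. Albanese schemes of curves appear as generators in [ABV]. From [BK07] we take the double-dual formula for LAlb, which builds on ideas of Voevodsky, and the use of alterations. Our short arguments for uniqueness of transfers, for deducing faithfulness from fullness, and for generation by curves also follow ideas there. No lemma of these papers is assumed.

## 2. Standard facts

Curves are smooth but need not be connected. Homs between complexes of sheaves are taken in $D(\mathcal A)$. We write $C_*$ for the Suslin complex, and $K/n$ for the cone of multiplication by $n$ on $K$.

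A *group* will mean a smooth commutative $k$-group scheme $E$ such that $E^0$ is semi-abelian and $\pi_0(E)(\bar k)$ is finitely generated. The sheaf $\underline E:S\mapsto E(S)\otimes\Lambda$ has transfers [SS, Lemma 3.2]. Let $\mathcal G\subset\mathcal A$ be the full subcategory of objects isomorphic to such sheaves. A finite étale $k$-scheme $Z$ defines a *permutation lattice* $\mathbb Z[Z]$, whose sheaf is $\Lambda_{\rm tr}(Z)$.

Call a bounded complex $K$ *local* if $H^*_{\text{ét}}(-,K)$ is homotopy invariant. We use the elementary theory of commutative group schemes and the fact that étale cohomology commutes with filtered colimits. Beyond these, Theorem A needs three facts.

**(F1)** [MVW, Lectures 6 and 9] An étale surjection $X'\to X$ induces an epimorphism $\Lambda_{\rm tr}(X')\to\Lambda_{\rm tr}(X)$. For bounded $K$ we have $\operatorname{Hom}(\Lambda_{\rm tr}(X),K[i])=H^i_{\text{ét}}(X,K)$. If $K$ is local and $K'$ is bounded above, then
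$$\operatorname{Hom}(C_*K',K)=\operatorname{Hom}(K',K)=\operatorname{Hom}_{\mathrm{DM}_{\text{ét}}}(K',K).$$

**(F2)** Homotopy invariant sheaves of $\mathbb Q$-vector spaces with transfers are local [MVW, 13.8, 14.23]. So are finite étale groups of order prime to $p$ [SGA4, XV 2.2].

**(F3)** Let $C$ be an affine curve, with smooth compactification $\bar C$ and reduced boundary $C_\infty$. For smooth affine $S$, the complex $C_*\mathbb Z_{\rm tr}(C)(S)$ is a resolution of $\operatorname{Pic}(\bar C\times S,C_\infty\times S)$ [SV, Theorem 3.1]. This Picard functor is represented by the generalized Jacobian $J_C$, with all degrees included. It is an extension of $\operatorname{Pic}_{\bar C/k}$ by a torus [BLR, Chapters 8–9], so it is a group.

Thus $\underline J_C$ is the motive of $C$, and $\Lambda_{\rm tr}(C)\to\underline J_C$ is an epimorphism. For local $K$ we have, naturally in $C$,
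$$\operatorname{Hom}(\underline J_C,K[i])=H^i_{\text{ét}}(C,K).\tag{1}$$

Theorem B needs two more facts. Let $\pi:X\to\operatorname{Spec}k$ be smooth.

**(F4)** The map $H^i_{\rm Nis}(X,\mathbb G_m)\to H^i_{\text{ét}}(X,\mathbb G_m)$ is bijective for $i\le1$. For $i\ge2$ its source is zero and its target is torsion [MVW, Lectures 13–14]. For $n$ prime to $p$, the sheaf $R^i\pi_*\mu_n$ on smooth $k$-schemes is a finite étale group. It vanishes for $i>2\dim X$, and for $i\ge 2$ if $X$ is an affine curve [SGA4; SGA4½].

**(F5)** If $X$ is projective, then $(\operatorname{Pic}_{X/k})_{\rm red}$ is a group [BLR, Chapter 8]. If $X$ is connected, some dense open $U\subset X$ has a finite étale cover that is a dense open subset of a smooth projective variety [dJ, Theorem 4.1].

## 3. The effacement lemma

**Lemma 1.** *Let $E$ and $E'$ be groups.*

- (a) *There is an exact sequence $0\to L\to\mathbb Z[Z]\oplus E^0\to E\to0$ with $L$ a lattice.*
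- (b) *The transfers on $\underline E$ are unique, and $\operatorname{Hom}_{\mathcal A}(\underline E,\underline E')=\operatorname{Hom}(E,E')\otimes\Lambda$.*
- (c) *$\mathcal G$ is closed under kernels, hence under fibre products. Surjective homomorphisms induce epimorphisms in $\mathcal A$.*
- (d) *$\underline E$ is local.*

*Proof.* (a) Let $Z\subset E$ be a finite set of closed points whose geometric points generate $\pi_0(E)(\bar k)$. Then $\mathbb Z[Z]\oplus E^0\to E$ is étale and surjective. Its kernel injects into $\mathbb Z[Z]$.

(b) Let $\gamma$ be a finite correspondence from a connected $S$. Over a finite extension of $k(S)$ it becomes a combination of graphs. So the same holds after pullback along some dominant $S'\to S$ with $S'$ smooth. The map $\underline E'(S)\to\underline E'(S')$ is injective. Hence every map of sheaves $\underline E\to\underline E'$ commutes with $\gamma$, whatever transfers the two sheaves carry. In particular the transfers are unique.

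It remains to describe the maps of sheaves. For semi-abelian $E$, Yoneda's lemma identifies them with the elements of $E'(E)\otimes\Lambda$ that satisfy the additivity equation in $E'(E\times E)\otimes\Lambda$. For $E=\mathbb Z[Z]$ they are the elements of $E'(Z)\otimes\Lambda$. Since $\Lambda$ is flat, the formula holds in both cases. By (a), applied twice, every group is the cokernel of a map between sums of such groups. The formula follows in general.

(c) For $f:E\to E'$ put $H=(\ker f)_{\rm red}$. This is a group because $k$ is perfect, and $\underline H=\ker\underline f$. Suppose $f$ is surjective. The map $E\to E/H$ is smooth and surjective, so it has sections étale locally. The map $E/H\to E'$ is faithfully flat with infinitesimal kernel, so it has an inverse up to a power of $p$.

(d) Maps from $\mathbb A^1$ to a semi-abelian variety are constant, so $\underline E\otimes\mathbb Q$ is homotopy invariant. The kernel and cokernel of $\underline E\to\underline E\otimes\mathbb Q$ are filtered colimits of finite étale groups of order prime to $p$. Apply (F2). ∎

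**Lemma 2 (effacement).**

- (a) *For every semi-abelian variety $G$ there are an affine curve $C$ and a homomorphism $f:J_C\to G$ with $f(J_C^0)=G$.*
- (b) *Let $E,F\in\mathcal G$ and $\xi\in\operatorname{Hom}(E,F[n])$ with $n>0$. There is an epimorphism of sheaves $e:E'\to E$ with $E'\in\mathcal G$ and $\xi e=0$.*

*Proof.* (a) Choose $(C,f)$ so that $H=f(J_C^0)$ has maximal dimension. If $H\ne G$, take an affine curve $c:C'\to G$ with infinite image in $G/H$. By (1) and Lemma 1(b), a nonzero multiple of $c$ extends to a homomorphism $f':J_{C'}\to G$. Since $C'$ meets only finitely many components of $J_{C'}$, we have $f'(J_{C'}^0)\not\subset H$. Then $(C\sqcup C',f+f')$ contradicts maximality.

(b) We have $J_{\mathbb A^1\times Z}=\mathbb Z[Z]$. So part (a) and Lemma 1 give an epimorphism $\underline J_C\to E$ for some affine curve $C$. By (1), the pullback of $\xi$ is a class in $H^n_{\text{ét}}(C,F)$. As $n>0$, it vanishes on some étale surjection $C'\to C$, and we may take $C'$ affine. The map $\underline J_{C'}\to\underline J_C$ is an epimorphism by (F1) and (F3). Take $E'=\underline J_{C'}$. ∎

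## 4. Proof of Theorem A

Let $\mathcal C$ be the category of bounded complexes in $\mathcal G$. Its objects are local by Lemma 1(d). By (F1), morphisms between them are the same in $D(\mathcal A)$ and in $\mathrm{DM}_{\text{ét}}$. We therefore study $\operatorname{Tot}:D^b(\mathcal M)\to D(\mathcal A)$. By the definition of $D^b(\mathcal M)$, this functor detects isomorphisms.

### 4.1. Complexes of groups

Given $K\in\mathcal C$ and an epimorphism $e:E\to K^n$ with $E\in\mathcal G$, form
$$K_e=(\cdots\to K^{n-2}\to K^{n-1}\times_{K^n}E\to E\to K^{n+1}\to\cdots).$$
It lies in $\mathcal C$ by Lemma 1(c). The map $K_e\to K$ is surjective with kernel $[\ker e=\ker e]$, so it is a quasi-isomorphism.

**Lemma 3.**

- (a) *Every $K\in\mathcal C$ receives a quasi-isomorphism $\operatorname{Tot}N\to K$, for some bounded complex $N$ of 1-motives.*
- (b) *Every chain map $c:\operatorname{Tot}N'\to\operatorname{Tot}N$ is, in $D(\mathcal A)$, the image of a morphism of $D^b(\mathcal M)$.*

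*Proof.* Call a sheaf $\underline L\oplus\underline G$ *split* if $L$ is a lattice and $G$ is semi-abelian. By Lemma 1(b) and clearing denominators, $\mathcal M$ is equivalent to the category of two-term complexes $[\underline L\to\underline G]$ in $\mathcal A$. Also $\operatorname{Hom}(\underline G,\underline L)=0$. So a complex with split terms $\underline L^i\oplus\underline G^{i-1}$ has a differential of the form
$$(l,g)\mapsto(d_Ll,\;ul-d_Gg).$$
The equation $d^2=0$ says that $u:\underline L^\bullet\to\underline G^\bullet$ is a map of complexes. Thus every bounded complex with split terms has the form $\operatorname{Tot}N$. A chain map respecting the splittings comes from a map of complexes of 1-motives.

(a) Let $K$ lie in degrees $[m,n]$. Apply the operation $K\mapsto K_e$ in degrees $n,n-1,\dots,m$, each time using the cover of Lemma 1(a). The terms in these degrees become split. The last step creates one new term, in degree $m-1$. It is $\ker e$, a lattice.

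(b) Put $K'=\operatorname{Tot}N'$ and $K=\operatorname{Tot}N$. Consider the complex
$$W^i=K'^i\oplus K^i\oplus K^{i-1},\qquad d(x',x,h)=(dx',\,dx,\,cx'-x-dh).$$
It has split terms, and the projections $q':W\to K'$ and $q:W\to K$ respect the splittings. So both come from maps of complexes of 1-motives. The map $q'$ is surjective with contractible kernel. The map $(x',x,h)\mapsto h$ is a homotopy between $cq'$ and $q$. Hence $c=qq'^{-1}$ comes from $D^b(\mathcal M)$. ∎

**Lemma 4.** *Let $K\in\mathcal C$, $F\in\mathcal G$ and $\varphi\in\operatorname{Hom}(K,F)$. There is a quasi-isomorphism $s:K'\to K$ in $\mathcal C$ such that $\varphi s$ is represented by a chain map.*

*Proof.* We use induction on an integer $n\geq 0$ such that $K$ lies in degrees $\le n$. If $n=0$, then $\varphi$ is a map $\mathcal H^0(K)\to F$, and so is a chain map.

Let $n>0$. The restriction of $\varphi$ to the subcomplex $K^n[-n]$ lies in $\operatorname{Hom}(K^n,F[n])$. By Lemma 2(b), we may replace $K$ by some $K_e$ and assume that this restriction is zero. Then $\varphi$ factors through a morphism $\psi:Q\to F$, where $Q=K/K^n[-n]$.

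By induction there is a quasi-isomorphism $t:Q'\to Q$ in $\mathcal C$ such that $\psi t$ is a chain map. Take $K'=K\times_QQ'$. Its projection $s$ to $K$ is a quasi-isomorphism because $K\to Q$ is surjective. The morphism $\varphi s$ is the composite of the chain maps $K'\to Q'$ and $\psi t$. ∎

### 4.2. Full faithfulness

Let $N_0$ be $[L\to0]$ or $[0\to G][1]$, so that $\operatorname{Tot}N_0\in\mathcal G$. We show that
$$\operatorname{Hom}(N,N_0)\to\operatorname{Hom}(\operatorname{Tot}N,\operatorname{Tot}N_0)\tag{2}$$
is bijective for every $N$.

*Surjectivity.* Let $\varphi$ lie in the target. Lemmas 4 and 3(a) give a quasi-isomorphism $s:\operatorname{Tot}N'\to\operatorname{Tot}N$ such that $\varphi s$ is a chain map. By Lemma 3(b), both $s$ and $\varphi s$ lift to $D^b(\mathcal M)$. The lift of $s$ is invertible, so $\varphi$ lifts.

*Injectivity.* Suppose $f:N\to N_0$ has $\operatorname{Tot}f=0$. Let $j:N_0\to\operatorname{Cone}(f)$ be the canonical map. Then $\operatorname{Tot}j$ has a retraction. By surjectivity, this retraction lifts to some $r:\operatorname{Cone}(f)\to N_0$. Since $\operatorname{Tot}(rj)=1$, the map $rj$ is invertible. Now $rjf=0$ gives $f=0$.

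The objects $N_0$ generate $D^b(\mathcal M)$ as a triangulated category, because of the triangles $[0\to G]\to[L\to G]\to[L\to0]$. By the five lemma, (2) is bijective for every target. So $\operatorname{Tot}$ is fully faithful.

### 4.3. The essential image

Let $\mathcal D_1\subset D(\mathcal A)$ be the essential image. It is triangulated by full faithfulness. By Lemma 3(a), it consists of the objects isomorphic to complexes in $\mathcal C$.

*The subcategory $\mathcal D_1$ is thick.* For $K\in\mathcal C$, the sheaf $\mathcal H^i(K)$ is resolved by
$$\ker d^{i-1}\to K^{i-1}\to\ker d^i,$$
so it lies in $\mathcal D_1$. A direct summand of $\mathcal H^i(K)$ is the kernel of an endomorphism of $\mathcal H^i(K)$. It is thus a cohomology sheaf of the cone of that endomorphism, and lies in $\mathcal D_1$ too. So a direct summand of $K$ is bounded with cohomology sheaves in $\mathcal D_1$, and lies in $\mathcal D_1$. As idempotents split in $D(\mathcal A)$, it follows that $\mathcal D_1$ is idempotent complete.

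**Lemma 5.** *Let $\mathcal S\subset D(\mathcal A)$ be thick, and let $n\ge1$.*

- (a) *If $K/n\in\mathcal S$ and $n\cdot1_K$ factors through an object of $\mathcal S$, then $K\in\mathcal S$.*
- (b) *If $\mathcal S$ contains the permutation lattices, it contains $K/n$ for every $K\in\mathcal D_1$.*

*Proof.* (a) In the Verdier quotient by $\mathcal S$, the map $n\cdot1_K$ is both invertible and zero. So $K$ vanishes there.

(b) We may assume $K\in\mathcal G$. The cohomology sheaves of $K/n$ are then finite étale groups. So it suffices to treat a finite $\ell$-primary module $F$ over a finite Galois group $\Gamma$. Let $\Delta\subset\Gamma$ be a Sylow $\ell$-subgroup. Its index is prime to $\ell$, so $F$ is a direct summand of $\operatorname{Ind}_\Delta^\Gamma F$. As a $\Delta$-module, $F$ is an iterated extension of trivial modules $\mathbb Z/\ell$. Hence $\operatorname{Ind}_\Delta^\Gamma F$ is an iterated extension of copies of $\mathbb Z[\Gamma/\Delta]/\ell$, which lies in $\mathcal S$. ∎

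*The $\underline J_C$ generate $\mathcal D_1$.* Let $\mathcal S\subset\mathcal D_1$ be the thick subcategory they generate. It contains the permutation lattices. By Lemma 5, it contains $\underline E$ whenever a nonzero multiple of $1_E$ factors through a group already in $\mathcal S$. We apply this three times.

1. For a lattice, such a multiple factors through a permutation lattice, by Maschke's theorem. So $\mathcal S$ contains all lattices, and therefore every $J_C^0$.
2. Dually, for a torus, such a multiple factors through some $\operatorname{Res}_{Z/k}\mathbb G_m=J^0_{\mathbb G_m\times Z}$. So $\mathcal S$ contains all tori, and therefore the maximal abelian quotient $A_C$ of every $J_C^0$.
3. An abelian variety is a quotient of some $A_C$, by Lemma 2(a). By Poincaré reducibility, a nonzero multiple of its identity factors through $A_C$. So $\mathcal S$ contains all abelian varieties.

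Thus $\mathcal S$ contains every 1-motive, and $\mathcal S=\mathcal D_1$.

The image of $\mathcal D_1$ in $\mathrm{DM}_{\text{ét}}$ is full, triangulated and idempotent complete. It is therefore the thick subcategory generated by the motives of affine curves. By Mayer–Vietoris it contains the motives of all curves. This proves Theorem A. ∎

## 5. Proof of Theorem B

Until §5.4, $\Lambda=\mathbb Z[1/p]$.

Let $D_{\rm Nis}$ be the derived category of Nisnevich sheaves with transfers. We regard $\mathrm{DM}^{\rm eff}_{\rm gm}$ as its thick subcategory generated by the complexes $M(X)=C_*\mathbb Z_{\rm tr}(X)$ [V, 3.2.6]. Both $D_{\rm Nis}$ and $D(\mathcal A)$ are closed symmetric monoidal, with tensor product extending the product of schemes. The functor $\alpha:D_{\rm Nis}\to D(\mathcal A)$ sheafifies and inverts $p$; it is monoidal [CD].

Put $\mathbf G=\underline{\mathbb G_m}$, and define
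$$K^\vee=R\underline{\operatorname{Hom}}(K,\mathbf G),\qquad P(M)=\alpha\,R\underline{\operatorname{Hom}}_{\rm Nis}(M,\mathbb G_m).$$
Evaluation gives a pairing $P(M)\otimes\alpha M\to\mathbf G$. Its two transposes are natural maps
$$b_M:P(M)\to(\alpha M)^\vee,\qquad a_M:\alpha M\to P(M)^\vee.$$

### 5.1. The Picard complex

For smooth $\pi:X\to\operatorname{Spec}k$, put $R_X=\Lambda_{\rm tr}(X)^\vee=R\pi_*\mathbf G$. For $n$ prime to $p$, the Kummer sequence gives
$$0\to\mathcal H^{i-1}(R_X)\otimes\mathbb Z/n\to R^i\pi_*\mu_n\to{}_n\mathcal H^i(R_X)\to0,\tag{3}$$
where the left subscript denotes $n$-torsion. By (F4), the sheaves $\mathcal H^i(R_X)$ are torsion for $i\ge2$. So (3) shows that $R_X$ is bounded, and that $\mathcal H^i(R_C)=0$ for $i\ge2$ if $C$ is an affine curve.

The complex $R_X$ is local because $\mathbf G$ is. Since $\operatorname{Hom}(\Lambda_{\rm tr}(S),K^\vee[i])=\operatorname{Hom}(K,R_S[i])$, fact (F1) gives $(C_*K)^\vee=K^\vee$ for bounded above $K$. The same holds in the Nisnevich topology. Write $P(X)=P(M(X))$. Then (F4) identifies $b_{M(X)}$ with the truncation map
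$$P(X)=\tau_{\le1}R_X\longrightarrow R_X.\tag{4}$$
It is an isomorphism for affine curves.

**Proposition 6.** *$P(M)\in\mathcal D_1$ for every $M\in\mathrm{DM}^{\rm eff}_{\rm gm}$.*

*Proof.* As $\mathcal D_1$ is thick, it suffices to treat $P(X)$ for connected $X$. We make three observations.

(i) If $X$ is projective, the two cohomology sheaves of $P(X)$ are given by a torus and by $(\operatorname{Pic}_{X/k})_{\rm red}$. So $P(X)\in\mathcal D_1$.

(ii) Let $U\subset X$ be a dense open with complement $Y$. For smooth $S$, consider the Nisnevich cohomology of $\mathbb G_m$ on $X\times S$ with supports in $Y\times S$. By the divisor resolution of $\mathbb G_m$, it is concentrated in degree $1$, where it is the group of divisors supported on $Y\times S$. So the cone of $P(X)\to P(U)$ is the permutation lattice on the components of $Y_{\bar k}$ that have codimension one in $X_{\bar k}$. Hence $P(X)\in\mathcal D_1$ if and only if $P(U)\in\mathcal D_1$.

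(iii) We always have $P(X)/n\in\mathcal D_1$. Indeed, we may take $n$ prime to $p$. By (3), the kernel and cokernel of $n$ on each $\mathcal H^i(P(X))$ are subquotients of finite étale groups. Such subquotients are finite étale groups. To check this for a subsheaf, pass to a finite splitting field: a section over a connected scheme is then constant, and lies in the subsheaf exactly when its value at a closed point does.

Now take $U\subset X$ and a finite étale cover $V\to U$ as in (F5), of degree $n$. By (i) and (ii), $P(V)\in\mathcal D_1$. The transfer shows that multiplication by $n$ on $P(U)$ factors through $P(V)$. By (iii) and Lemma 5(a), $P(U)\in\mathcal D_1$. By (ii), $P(X)\in\mathcal D_1$. ∎

### 5.2. Biduality

**Proposition 7.** *If $K\in\mathcal D_1$, then $K^\vee\in\mathcal D_1$ and the evaluation map $\mathrm{ev}_K:K\to K^{\vee\vee}$ is an isomorphism.*

*Proof.* For an affine curve $C$ we have $\underline J_C^\vee=R_C=P(C)\in\mathcal D_1$. The $\underline J_C$ generate $\mathcal D_1$, so the first claim follows.

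Call $K$ *reflexive* if $\mathrm{ev}_K$ is an isomorphism. Reflexive objects form a thick subcategory. If $Q$ is strongly dualizable, then $\mathrm{ev}_{Q\otimes K}$ identifies with $1_Q\otimes\mathrm{ev}_K$. This applies to $Q=\Lambda/n$, and to $Q=\Lambda_{\rm tr}(Z)$ with $Z$ finite étale.

Take $C=\mathbb G_m$, with coordinate $t$. Then $J_C=\mathbb Z\oplus\mathbb G_m$, so $R_C=\mathbf G\oplus\mathbf G^\vee$. On the other hand, for smooth connected $S$,
$$\mathcal O^\times(C\times S)=\mathcal O^\times(S)\times t^{\mathbb Z},\qquad \operatorname{Pic}(C\times S)=\operatorname{Pic}(S).$$
Hence $\mathbf G^\vee=\Lambda$, generated by the identity of $\mathbf G$. This says that $\Lambda$ is reflexive. So all permutation lattices are reflexive. By Lemma 5(b), $K/n$ is reflexive for every $K\in\mathcal D_1$.

The cone $Y\in\mathcal D_1$ of $\mathrm{ev}_K$ therefore satisfies $Y/n=0$ for all $n\ge 1$. So each cohomology sheaf $H$ of $Y$ is uniquely divisible. Represent $Y$ by a complex in $\mathcal C$. Then $H=\operatorname{coker}\underline f$ for some homomorphism of groups $f:E'\to E$. Replacing $E$ by $E/f(E'^0)$ and $E'$ by $\pi_0(E')$, we may assume that $E'$ is étale.

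Now $H(\bar k)$ is the quotient of $E(\bar k)\otimes\Lambda$ by a finitely generated $\Lambda$-module. It is torsion-free, so $E^0(\bar k)$ has only finitely many torsion points of order prime to $p$. This forces $E^0=0$. Then $H$ is given by a finitely generated divisible $\Lambda$-module, so $H=0$. Thus $Y=0$. ∎

### 5.3. Proof of Theorem B(1)

By Propositions 6 and 7 and Theorem A, we can define a triangulated functor LAlb by
$$\operatorname{Tot}\operatorname{LAlb}M=P(M)^\vee.$$
This is the functor of [BK07], because $\mathbb Z(1)=\mathbb G_m[-1]$ and the two shifts cancel.

By Proposition 7, every $\operatorname{Tot}N$ has the form $K^\vee$ with $K\in\mathcal D_1$. As $a_M$ and $b_M$ are transposes, the following square commutes:
$$\begin{array}{ccc}
\operatorname{Hom}(K,P(M))&\xrightarrow{\ (b_M)_*\ }&\operatorname{Hom}(K,(\alpha M)^\vee)\\
\downarrow&&\downarrow\\
\operatorname{Hom}(P(M)^\vee,K^\vee)&\xrightarrow{\ a_M^*\ }&\operatorname{Hom}(\alpha M,K^\vee).
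\end{array}$$
The right arrow is bijective by adjunction, and the left arrow by Proposition 7.

It remains to see that the top arrow is rationally bijective. Both of its terms are cohomological in $K$ and in $M$. So we may take $K=\underline J_C[-i]$ and $M=M(X)$. By (1) and (4), the arrow is then
$$H^i_{\text{ét}}(C,\tau_{\le1}R_X)\to H^i_{\text{ét}}(C,R_X).$$
It is rationally bijective because $\tau_{\ge2}R_X$ is bounded with torsion cohomology sheaves.

Finally, $a_M=b_M^\vee\circ\mathrm{ev}_{\alpha M}$. For the motive of an affine curve, both factors are isomorphisms. So $a_M$ is an isomorphism on the thick subcategory these motives generate, which contains the motives of all curves. ∎

### 5.4. Proof of Theorem B(2)

The idempotent completion of $\mathrm{DM}^{\rm eff}_{\rm gm}\otimes\mathbb Q$ is a thick subcategory of the rational $\mathrm{DM}_{\text{ét}}$ [V, 3.2.6, 3.3.2]. Its objects are direct summands of objects $\alpha M\otimes\mathbb Q$.

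Keep the notation $\mathcal D_1$ for the $\mathbb Z[1/p]$-linear category. Let $K\in\mathcal D_1$, and let $K'$ lie in the thick subcategory generated by the $\alpha M(X)$. Then
$$\operatorname{Hom}(K'\otimes\mathbb Q,K\otimes\mathbb Q)=\operatorname{Hom}(K',K)\otimes\mathbb Q.$$
Indeed, for $K'=\alpha M(X)$ this says that étale cohomology commutes with $\otimes\,\mathbb Q$.

By part (1), $a_M\otimes\mathbb Q$ therefore induces a bijection on $\operatorname{Hom}(-,K\otimes\mathbb Q)$. The objects $K\otimes\mathbb Q$ generate the image of the rational Tot. So for $\Lambda=\mathbb Q$, the functor $\operatorname{Hom}(\alpha M\otimes\mathbb Q,\operatorname{Tot}-)$ on $D^b(\mathcal M)$ is corepresentable. Its direct summands are corepresentable too, since $D^b(\mathcal M)$ is idempotent complete by §4.3. This gives the left adjoint. ∎

## 6. Two complements

### 6.1. Theorem B(1) cannot be made integral

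Let $\Lambda=\mathbb Z[1/p]$, and let $M$ be the cone of $M(\mathbb A^2\smallsetminus0)\to M(\mathbb A^2)$. We show that $N\mapsto\operatorname{Hom}(\alpha M,\operatorname{Tot}N)$ is not corepresentable. This is a variant of the counterexample to an integral left adjoint in [BK07, §5.2].

By step (ii) of Proposition 6, $P(M)=0$. By Theorem B(1), all values of the functor are therefore torsion groups. If an object corepresented it, the identity of that object would have finite order. One integer would then kill all the values. But $\mu_n^{\otimes2}[4]\in\mathcal D_1$, and purity gives
$$\operatorname{Hom}(\alpha M,\mu_n^{\otimes2}[4])=H^4_{\{0\}}(\mathbb A^2,\mu_n^{\otimes2})=\mathbb Z/n$$
for every $n$ prime to $p$. This is a contradiction.

### 6.2. The exact structure

In [BK07], a short sequence of 1-motives is called exact when its total complex is acyclic. A splice of such sequences has acyclic total complex. We check the converse, so that $D^b(\mathcal M)$ is also the derived category for this exact structure.

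Let $N=[L^\bullet\to G^\bullet]$ be bounded, end in degree $n$, and have acyclic total complex. We identify groups with their sheaves. Then $\mathcal H^i(L^\bullet)\cong\mathcal H^i(G^\bullet)$ for all $i$. These sheaves are both discrete and of finite type, hence finite. Since $G^n$ is connected, they vanish for $i=n$. So $N^{n-1}\to N^n$ is termwise surjective.

Let $[L'\to E']$ be its termwise kernel. The isomorphism for $i=n-1$ shows that $L'\to\pi_0(E')$ is onto. So the 1-motive $N'=[L'\times_{E'}E'^0\to E'^0]$ is quasi-isomorphic to this kernel. Thus $N$ is the splice of the short exact sequence $N'\to N^{n-1}\to N^n$ with the shorter acyclic complex $\cdots\to N^{n-2}\to N'$. We conclude by induction.

For $\Lambda=\mathbb Q$ the finite sheaves vanish. Acyclicity then means that $L^\bullet$ and $G^\bullet$ are exact up to isogeny. So $D^b(\mathcal M)$ is the usual derived category of the abelian category of 1-motives up to isogeny.
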